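# A short proof of the Fox–Sudakov theorem by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Sudakov proved that an $n$-vertex graph with no induced copy of a given $k$-vertex graph has an induced subgraph on at least $2^{-Ck\log^2(1/\varepsilon)}n$ vertices whose edge density is at most $\varepsilon$ or at least $1-\varepsilon$. We give a self-contained proof with one definition and one lemma. It tracks a relaxed independence number along a single decreasing chain of vertex sets. The same proof gives the counting and multicolour versions.

## 1. Introduction

A graph is *$H$-free* if it has no induced copy of $H$. The *density* of a vertex set $S$ is $e(S)/\binom{|S|}{2}$, taken to be $0$ if $|S|=1$. Logarithms are to base $2$. We prove the main theorem of Fox and Sudakov [5, Theorem 1.1], with its full dependence on $k$ and $\varepsilon$.

**Theorem 1.** *Let $H$ be a graph on $k\ge2$ vertices, let $0<\varepsilon<1/2$, and put*
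$$\delta=2^{-48k\log^2(1/\varepsilon)}.$$
*Every $H$-free graph $G$ on $n\ge 1$ vertices has a set of at least $\delta n$ vertices with density at most $\varepsilon$ or at least $1-\varepsilon$.*

The statement in [5] has an unspecified absolute constant in place of $48$. We have not optimized it.

### Previous results

Rödl [9] proved the theorem with a tower-type bound, using the regularity lemma. Nikiforov [8] extended it to graphs with few copies of $H$.

The simplest proof of Theorem 1 that we know of is that of Fox and Sudakov. Nguyen [6, Section 2] gives a self-contained account of it in the counting setting. It starts from a lemma of Erdős and Hajnal [3], which finds two large sets with very low or very high density between them. It then generalizes the theorem to two thresholds $\varepsilon_1,\varepsilon_2$, and proves a recursion for the best constant $\delta(\varepsilon_1,\varepsilon_2,H)$.

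Bucić, Fox and Pham [1] give another route to bounds of this shape. It takes the Erdős–Hajnal bound on homogeneous sets as input, and adds a sampling argument and a container lemma.

For fixed $H$ and small $\varepsilon$, the best known general bound is $2^{-C_H\log^2(1/\varepsilon)/\log\log(1/\varepsilon)}$, due to Bucić, Nguyen, Scott and Seymour [2]. Its proof is considerably longer and also uses a two-threshold recursion. We do not reprove that refinement. The polynomial bound conjectured in [5] remains open; see [7].

### What is new

The contribution is the proof, which does without the two-threshold problem and its recursion. For fixed $q$ and $m$, we consider the sets $S$ with
$$\text{average degree at most } |S|/q+m .$$
These sets have three properties.

- Every set of $m$ vertices qualifies.
- The union of two disjoint qualifying sets with density at most $1/q$ between them qualifies. There is no loss in the parameters, whatever the two sizes are.
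- A qualifying set of at least $qm$ vertices has density $O(1/q)$.

So the size of the largest qualifying set behaves like an independence number. In an $H$-free graph, we show that this number can be halved, for the graph or for its complement, by passing to a large subset. It cannot fall below $m$, so it must have been large at the start.

We keep two elementary steps from [3] and [5], a greedy embedding and a use of Markov's inequality, and prove both in full. The union property is modelled on the way Erdős and Hajnal join two cographs. An additive allowance on degrees appears, for cographs, in work of Fox, Nguyen, Scott and Seymour [4, 2.3]. Halving the ordinary clique number to obtain a quasi-polynomial bound is familiar from, for example, [10].

## 2. The proof

Call edges *red* and non-edges *blue*, in both $G$ and $H$. Let $V(H)=\{1,\dots,k\}$, and let $c_{ij}$ be the colour of the pair $ij$ in $H$. For a colour $c$, write $e_c(S)$ for the number of pairs of colour $c$ inside $S\subseteq V(G)$. Write $e_c(S,T)$ for the number between disjoint sets $S$ and $T$. Put
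$$t=\lceil\log(4/\varepsilon)\rceil,\qquad q=2^t,\qquad K=k(2q)^{k-1},\qquad m=\lceil\delta n\rceil .$$

**Definition.** A set $S\subseteq V(G)$ is *$c$-sparse* if
$$2e_c(S)\le |S|^2/q+m|S|.$$
Let $\alpha_c(U)$ be the largest size of a $c$-sparse subset of $U$.

Every set of $m$ vertices is $c$-sparse. Also, since $|S|^2+2|S||T|+|T|^2=(|S|+|T|)^2$, we have the following.

> **Union rule.** If $S$ and $T$ are disjoint $c$-sparse sets and $e_c(S,T)\le|S||T|/q$, then $S\cup T$ is $c$-sparse.

**Halving Lemma.** *Let $M$ be a positive integer, and let $U\subseteq V(G)$ with $|U|\ge KM$. Then there are a set $W\subseteq U$ with $|W|\ge M$ and a colour $c$ such that $\alpha_c(W)\le\alpha_c(U)/2$.*

*Proof.* Suppose not. We claim that for each colour $c$ and each $B\subseteq U$ with $|B|\ge2M$,

> $(*)$ fewer than $M$ vertices of $U\setminus B$ have fewer than $|B|/(2q)$ neighbours of colour $c$ in $B$.

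If there were $M$ such vertices, they would contain a $c$-sparse set $S$ with $|S|>\alpha_c(U)/2$. Since $e_c(S,B)<|S||B|/(2q)$, at least half the vertices of $B$ have at most $|S|/q$ neighbours of colour $c$ in $S$. There are at least $M$ of these, so they contain a $c$-sparse set $T$ with $|T|>\alpha_c(U)/2$. By the union rule, $S\cup T$ is a $c$-sparse subset of $U$ of size greater than $\alpha_c(U)$. This is impossible, which proves $(*)$.

Now embed $H$ greedily. Take disjoint sets $B_1,\dots,B_k\subseteq U$, each of size $(2q)^{k-1}M$. For $i=1,\dots,k$ in turn, choose $v_i\in B_i$ that has at least $|B_j|/(2q)$ neighbours of colour $c_{ij}$ in $B_j$ for every $j>i$. Then replace each such $B_j$ by that set of neighbours.

This choice is always possible. At the start of step $i$, each of $B_i,\dots,B_k$ has at least $(2q)^{k-i}M\ge(k-i+1)M$ vertices. By $(*)$, the $k-i$ conditions exclude at most $(k-i)M$ vertices of $B_i$, so at least $M$ choices remain. The vertices $v_1,\dots,v_k$ induce a copy of $H$, a contradiction. $\square$

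**Proof of Theorem 1.** If $\delta n\le1$, one vertex suffices. So assume $\delta n>1$, which gives $m\le2\delta n$. Let $L=\log(1/\varepsilon)>1$. Then $t\le4L$ and $t+2\le6L$. Also $2K\le(4q)^k=2^{k(t+2)}$. Hence $2K^{2t}\le2^{48kL^2}=1/\delta$, and so $n\ge K^{2t}m$.

Apply the lemma $2t$ times to obtain a chain
$$V(G)=U_0\supseteq U_1\supseteq\dots\supseteq U_{2t},\qquad |U_i|\ge K^{2t-i}m .$$
Neither $\alpha_{\rm red}$ nor $\alpha_{\rm blue}$ increases along the chain, and each step at least halves one of them. So some $\alpha_c$ is halved at least $t$ times, and
$$\alpha_c(V(G))\ge2^t\alpha_c(U_{2t})\ge qm .$$
Thus there is a $c$-sparse set $S$ of size $s\ge qm\ge\delta n$. Since $m\le s/q$, $q\ge4/\varepsilon$ and $s\ge2$,
$$e_c(S)\le\frac{s^2}{q}\le\frac{\varepsilon s^2}{4}\le\varepsilon\binom s2 .$$
So $S$ has density at most $\varepsilon$ if $c$ is red, and at least $1-\varepsilon$ if $c$ is blue. $\square$

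## 3. Few copies and more colours

The same argument gives both the quantitative form of Nikiforov's theorem [5, Corollary 4.3] and the multicolour theorem stated in [5, Section 7].

**Theorem 2.** *Let $r,k\ge2$ and $0<\varepsilon<1/2$, and put $\delta=2^{-24rk\log^2(1/\varepsilon)}$. Colour the edges of the complete graph on $k$ vertices with colours from $\{1,\dots,r\}$. Colour the edges of the complete graph on $n$ vertices with any colours. Suppose there are fewer than $(\delta n)^k$ colour-preserving embeddings of the first into the second. Then there is a set of at least $\delta n$ vertices in which one of the colours $1,\dots,r$ has density at most $\varepsilon$.*

*Proof.* Use the definitions of Section 2 with this $\delta$, letting $c$ range over $\{1,\dots,r\}$. The greedy embedding has at least $M$ choices at each step, so it produces at least $M^k$ embeddings. The Halving Lemma therefore holds for every $M\ge m$.

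As before, we may assume $\delta n>1$. Then $2K^{rt}\le2^{rkt(t+2)}\le1/\delta$ gives $n\ge K^{rt}m$. Apply the lemma $rt$ times, with $M=K^{rt-1}m,\dots,Km,m$. Some $\alpha_c$ is halved at least $t$ times, so there is a $c$-sparse set of size at least $qm$. By the last display of Section 2, colour $c$ has density at most $\varepsilon$ in this set. $\square$

## 4. Comparison with the earlier proof

Each step of the recursion in [5, Lemma 2.2] and [6, Section 2] involves four things:

1. It applies the two-threshold statement inside each side of a sparse pair.
2. Each time, it treats separately the case where the resulting set is dense rather than sparse.
3. It cuts the two sets down to a common size by averaging over their subsets.
4. It checks that their union improves the threshold from $3\varepsilon_1/2$ to $\varepsilon_1$.

None of these occurs here. One notion of sparseness is fixed throughout, and the union rule allows unequal sizes. Every set has both an $\alpha_{\rm red}$ and an $\alpha_{\rm blue}$, so there is no opposite outcome to handle. The iteration carries only the current vertex set.

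For the counting and multicolour versions, [5, Section 3] develops a further key lemma about a four-parameter notion of sparseness for sequences of graphs. Theorem 2 needs no additional lemma.
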